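# SCL(T) without fairness decides every decidable constraint language over dense arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bromberger, Fiori and Weidenbach proved that SCL(T) is refutationally complete if its search fairly explores all trail prefixes. They also used it to decide one arithmetic fragment, bounded difference constraints. We strengthen both results. With a modified restart rule, every run refutes every unsatisfiable input, uses the least possible number of constants, and learns no redundant clause. With one more rule, the calculus terminates on every constraint language over linear or polynomial real arithmetic that can be decided by any algorithm. Here a language includes order, constants and negation. The proof rests on a dichotomy valid in all decidable dense o-minimal structures with named elements: a finite constraint language either has a finite region structure, or its Horn clauses simulate two-counter machines.

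## 1. Introduction

### Setting

Fix a background structure $\mathcal M$ with infinite domain $M$ and decidable existential theory. A *clause* has the form $\Lambda\parallel C$ and means $\forall\bar x\,(\Lambda\to C)$. The *constraint* $\Lambda$ is a conjunction of quantifier-free background formulas. The *foreground part* $C$ is a disjunction of literals with uninterpreted predicates and variable arguments. These are the pure, abstracted clauses of [1]. Clause sets are finite.

A clause set $N$ is *satisfiable on* a nonempty $S\subseteq M$ if some interpretation of the predicates makes all clauses true when variables range over $S$. "Satisfiable" means satisfiable on $M$. By propositional compactness, an unsatisfiable $N$ is unsatisfiable on a finite set. Let $n^*(N)$ be the least size of such a set.

The paper [1] allows a class of background models, but assumes that they agree on existential sentences. By the preceding observation, fixing one model loses nothing.

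Call $\mathcal M$ a *dense arithmetic* if it is an o-minimal expansion of a dense linear order without endpoints, every element is named by a constant, and its theory is decidable. The main examples are linear rational arithmetic (LRA) and the ordered field of real algebraic numbers. In both, satisfiability of a clause set is the same as over $\mathbb R$. Over a dense arithmetic we allow arbitrary first-order formulas in constraints.

Let $\Gamma$ be a set of definable relations. The fragment $\mathrm{BS}(\Gamma)$ consists of the clause sets whose constraints are conjunctions of formulas $R(\bar t)$ and $\neg R(\bar t)$, where $R\in\Gamma\cup\{<,=\}$ and each $t_i$ is a variable or a constant. For example, bounded difference constraints, BS(BD), correspond to the relations "$|x|,|y|\le K$ and $x-y\bowtie c$". Throughout, $\bowtie$ is one of $<,\le,=,\ne,\ge,>$. A fragment is *decidable* if some algorithm decides satisfiability on all its members.

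### Previously known results

The main theorem of [1] says that a regular SCL(T) run refutes an unsatisfiable set, provided that Decide and Grow fairly explore all trail prefixes and Restart is applied only in stuck states. Learned clauses are non-redundant. The proof uses completeness of hierarchic superposition [2]. SCL(T) also yields a decision procedure for BS(BD) [1, 3], whose decidability is due to Voigt [4]. Particular other arithmetic fragments are undecidable [5, 6].

Later work develops SCL without a background theory [7, 8]. The recent calculus of Briefs and Weidenbach [9] simulates SCL(T), and is terminating or complete under suitable restrictions. Klin et al. [10] decide finite-template constraint problems on instances definable over $(\mathbb Q,<)$. Elad and Shoham [11] derive decidability of first-order fragments from the existence of symbolically definable models. I know of no earlier necessary and sufficient condition for decidability of $\mathrm{BS}(\Gamma)$, even over LRA.

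### New results

Section 2 defines a variant $\mathrm{SCL}^+$ of SCL(T). A *run* is any maximal sequence of rule applications.

**Theorem A (completeness without fairness).** Over any background structure $\mathcal M$, every run of $\mathrm{SCL}^+$ on $N$ has the following properties.

1. No learned clause is redundant.
2. The run ends in a refutation if and only if $N$ is unsatisfiable. It then uses exactly $n^*(N)$ instantiation constants.
3. Suppose the constraints are sign conditions on $s\ge1$ real polynomials of degree at most $\delta\ge1$, and clauses have at most $v\ge1$ variables. Then the run meets at most $(c\delta sn^v)^n$ stuck states with $n$ constants, where $c$ is absolute.

The last bound is $2^{O(n\log n)}$ for fixed $N$. By comparison, a single $r$-ary predicate has $2^{n^r}$ ground interpretations.

**Definition.** A *region system* $(A,\varphi)$ over a dense arithmetic consists of a finite set $A\subset M$ and a definable map $\varphi:M\setminus A\to M\setminus A$. Its *pieces* are the points of $A$ and the open intervals into which $A$ cuts $M$. We require that $\varphi$ maps each open piece strictly monotonically onto an open piece, and that $\varphi\circ\varphi=\varphi$.

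Write $\bar x\sim\bar y$ if $x_i$ and $y_i$ lie in the same piece for every $i$, and
$$\varphi(x_i)<\varphi(x_j)\iff\varphi(y_i)<\varphi(y_j)\qquad\text{whenever }x_i,x_j\notin A.$$
The classes of $\sim$ are the *regions*. A finite $\Gamma$ is *tame* if, for some region system, every relation in $\Gamma$ is a union of regions.

Section 3 adds to the calculus a rule Freeze, which does not depend on $\Gamma$.

**Theorem B (termination on all decidable languages).** Let $\Gamma$ be any set of definable relations, of any arities, over a dense arithmetic. The following are equivalent.

1. On every input in $\mathrm{BS}(\Gamma)$, every run of $\mathrm{SCL}^+$ with Freeze terminates with the correct answer.
2. $\mathrm{BS}(\Gamma)$ is decidable.
3. Satisfiability is decidable for Horn sets in $\mathrm{BS}(\Gamma)$ with predicates of arity at most 6.
4. Every satisfiable set in $\mathrm{BS}(\Gamma)$ has a model definable in $\mathcal M$.
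5. Every finite subset of $\Gamma$ is tame.
6. $(M;<,\Gamma_0)$ is $\omega$-categorical for every finite $\Gamma_0\subseteq\Gamma$.

The principal new implication is (3)⇒(5), proved in Sections 4 and 5. It shows that no procedure decides more of these fragments than this calculus does.

Region systems generalize the regions of [12, 4], and are the configurations in Pillay and Steinhorn's description of $\omega$-categorical o-minimal structures [13]. That description uses full first-order definability. A clause body can use only existential formulas, and overcoming this restriction is the main difficulty. On the decidable side, we use the Ramsey argument of [4, 10] and the idea of uniform trails from [3].

## 2. The calculus

We replace the all-different constraint of SCL(T) by a formula $\Phi$ that is strengthened at each restart. Blocking stuck states was suggested in [1]. In the style of counterexample-guided refinement, we block all values of the constants for which the stuck trail is a model. The conditions on deciding and backtracking follow [7].

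A state consists of:

- the input $N$ and a set $U$ of learned clauses;
- fresh constants $B=\{b_1,\dots,b_n\}$;
- a satisfiable ground background formula $\Phi$ implying that the $b_i$ are distinct;
- a trail $\Delta$.

Initially $n=1$, $\Phi$ is true, and $U$ and $\Delta$ are empty. A *placement* is an injective map $B\to M$. An *instance* arises from a clause of $N\cup U$ by substituting elements of $B$ for its variables.

The trail is a sequence of entries $(L,\Theta)$, where $L$ is a ground foreground literal and $\Theta$ is a ground constraint. No foreground atom occurs twice. Let $\mathrm{bg}(\Delta)$ be the conjunction of $\Phi$ and all the $\Theta$. The rules keep it satisfiable.

An instance $\Lambda\parallel C$ is *compatible* with $\Delta$ if $\mathrm{bg}(\Delta)\wedge\Lambda$ is satisfiable. It is a *conflict* if, in addition, all literals of $C$ are false in $\Delta$. A state is *stuck* if it has no conflict and all foreground atoms over $B$ are defined. For a stuck state put
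$$\psi_\Delta=\bigwedge\{\neg\Lambda:\ \Lambda\parallel C\text{ is an instance of a clause of }N\text{ and }C\text{ is false in }\Delta\}.$$
A placement satisfies $\psi_\Delta$ exactly when $\Delta$ describes a model of $N$ on its image. As there is no conflict, $\mathrm{bg}(\Delta)$ implies $\psi_\Delta$.

**Propagate.** Suppose there is no conflict, and all literals of a compatible instance $\Lambda\parallel C$ are false except for copies of one undefined literal $L$. Append $(L,\Lambda)$. Record the non-ground clause, with these copies factorized, and its substitution as the *reason* for $L$.

**Decide.** Suppose there is no conflict. Append any $(L,\Theta)$ with $L$ undefined, provided that $\mathrm{bg}$ stays satisfiable and the new trail has no conflict.

**Learn.** Choose a conflict. If its foreground part is nonempty, factorize its non-ground clause and resolve it with reasons, at least until the last trail literal has been resolved away. As in [1], these inferences follow the grounding substitutions, use most general unifiers, and conjoin constraints. If the foreground part is now empty, stop with a *refutation*. Otherwise add the clause to $U$, and backtrack to a prefix $\Delta_0$ such that neither $\Delta_0$ nor any shorter prefix has a conflict.

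**Restart.** In a stuck state with $\Phi\wedge\neg\psi_\Delta$ satisfiable, replace $\Phi$ by this formula and empty the trail.

**Grow.** In any other stuck state, add one constant to $B$, reset $\Phi$ to the all-different constraint, and empty the trail.

A *round* is a maximal segment of a run using only the first three rules.

Redundancy is as in [1]. Order foreground literals by the positions of their atoms on the trail, with undefined atoms last. Put background formulas below them, and compare instances as multisets. A clause is *redundant* if each of its instances follows, modulo $\mathcal M$, from smaller or equal instances of the existing clauses.

**Lemma 1.** No learned clause is redundant. Every round ends after finitely many steps, in a refutation or a stuck state.

*Proof.* The rules preserve the invariant that no proper prefix of the trail has a conflict.

Consider a conflict with nonempty foreground part, and write $\Delta=\Delta',(L,\Theta)$. The conflict is compatible with $\Delta'$ but is not a conflict there, so it contains the complement of $L$. Neither Decide nor backtracking leaves a conflict, so $L$ was propagated and can be resolved away. Each resolution replaces a literal by earlier ones, so the analysis is finite.

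The constraints of all reasons belong to $\mathrm{bg}(\Delta)$. Hence the resulting instance $\Lambda\parallel C$ is a conflict for $\Delta'$. If $C$ is nonempty, backtracking is possible, for example to the empty trail.

Choose a placement satisfying $\mathrm{bg}(\Delta')\wedge\Lambda$, and interpret the predicates in accordance with $\Delta'$. This falsifies $\Lambda\parallel C$. An old instance that is no larger has all its foreground atoms defined in $\Delta'$. It is true in this interpretation, since otherwise it would be a conflict for $\Delta'$. This proves non-redundancy.

Unifiers map variables to variables. Thus, viewed as sets of constraint conjuncts and literals, only finitely many instances can ever occur over $B$. Each learned instance is a new such set, since $\Delta'$ had no conflict before. The trail grows between Learn steps, so the round is finite.

Finally, suppose there is no conflict and a literal $L$ is undefined. Either $(L,\mathrm{true})$ can be decided, or appending it would create a conflict. In the second case that instance propagates the complement of $L$. So a round can end only as stated. ∎

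**Proof of Theorem A.** Part 1 is in Lemma 1.

The *pattern* of a placement is the list of truth values of the constraints of all instances of $N$. Whether a placement satisfies $\Phi$ or $\psi_\Delta$ depends only on its pattern. In a stuck state, any solution of $\mathrm{bg}(\Delta)$ satisfies $\Phi\wedge\psi_\Delta$. Its pattern is excluded for the rest of the run with this $B$. So there are at most as many stuck states with $n$ constants as there are patterns, and only finitely many steps are made for each $n$.

In part 3, patterns are determined by the signs of at most $sn^v$ polynomials in $n$ variables. The bound follows because $m$ real polynomials of degree at most $\delta$ in $n$ variables realize at most $(c\delta m)^n$ sign vectors [14].

For part 2, resolution and factorization are sound on every nonempty $S\subseteq M$. A refutation supplies a derived clause $\Lambda\parallel\bot$ and a placement falsifying one of its instances. So $N$ is unsatisfiable on an $n$-element set, and $n\ge n^*(N)$.

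Conversely, let $N$ be unsatisfiable on a set $S$ of size $n=n^*(N)$. A placement onto $S$ falsifies every $\psi_\Delta$. It therefore always satisfies $\Phi\wedge\neg\psi_\Delta$, and Grow is never applied with $n$ constants. The run is thus finite. Some rule applies in every stuck state, so the run ends in a refutation. ∎

The same proof covers several sorts and finite sorts: at stage $n$, use $\min(n,|S|)$ constants for each sort $S$.

## 3. Tame languages

From now on $\mathcal M$ is a dense arithmetic. We use the basic theory of o-minimality [15, Chapters 3–4]: cell decomposition, monotonicity, uniform finiteness, definable connectedness of cells, the fibre formula for dimension, and $\dim(\overline X\setminus X)<\dim X$ for nonempty $X$. A definable subset of $M^d$ is *thin* if it has empty interior, or equivalently dimension less than $d$.

Let $(A,\varphi)$ be a region system. Call the pieces $D_1,\dots,D_m$ in the image of $\varphi$ the *bases*. The following facts are immediate from the definition.

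- There are finitely many regions of each arity. The relations $<$ and $=$ are unions of regions.
- Permuting, repeating or deleting coordinates preserves $\sim$. So does appending elements of $A$.
- Adding a fibre of $\varphi$ to $A$ gives a finer region system. Thus $A$ can be made to contain any given finite set.
- In a region $W$, each tuple has the same number $k_j$ of distinct $\varphi$-values in $D_j$. These values identify $W$, by a definable homeomorphism, with the cell $\prod_j\{\bar t\in D_j^{k_j}:t_1<\dots<t_{k_j}\}$.

The system *fits* $N$ if every constraint of $N$ defines a union of regions. If $\Gamma$ is tame, each $N\in\mathrm{BS}(\Gamma)$ has a fitting system.

Let $v\ge1$ bound the arities of the predicates and the number of variables in a clause of $N$. A *sample* is a set
$$S=A\cup\varphi^{-1}(V_1\cup\dots\cup V_m),\qquad V_j\subset D_j,\quad |V_j|=v.$$
Every region of arity at most $v$ contains a tuple from $S$. An interpretation is *uniform* if it satisfies the *uniformity clauses* $\bar x\sim\bar y\parallel\neg P(\bar x)\vee P(\bar y)$ for all predicates $P$.

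**Lemma 2.** Suppose the system fits $N$.

(a) A uniform model of $N$ on a sample extends to a uniform, hence definable, model on $M$.

(b) If $N$ is satisfiable, it has a uniform model.

*Proof.* (a) Give each tuple the truth values of an equivalent tuple from the sample. Any assignment to the variables of a clause is equivalent to one in the sample. The two assignments agree on the constraint and on every foreground literal.

(b) The product Ramsey theorem [16] says that, for sufficiently large finite sets $V_j$, every 2-colouring of $\prod_j\binom{V_j}{k_j}$ is constant on $\prod_j\binom{V'_j}{k_j}$ for some subsets $V'_j$ of a prescribed size. In a model of $N$, each predicate restricted to each region of its arity gives such a colouring. Start with large sets $V_j\subset D_j$ and apply the theorem to these finitely many colourings in turn. We obtain a sample on which the model is uniform. Apply (a). ∎

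Fix an effective enumeration of all pairs consisting of a finite subset of $M$ and a formula in two variables. That a given pair defines a region system fitting $N$ is a first-order statement, so it is decidable.

**Freeze.** When Grow is due with $n$ constants, first test the $n$-th pair. If it is not a fitting region system, apply Grow. If it is, add its uniformity clauses, choose a sample $\{s_1,\dots,s_\ell\}$, and set $B=\{b_1,\dots,b_\ell\}$ and $\Phi=\bigwedge_i b_i=s_i$. Perform one last round from the empty trail. Answer "unsatisfiable" after a refutation, and "satisfiable" in a stuck state.

**Proposition 3.** All answers of $\mathrm{SCL}^+$ with Freeze are correct, and no learned clause is redundant. Every run terminates if $N$ is unsatisfiable or has a fitting region system.

*Proof.* The uniformity clauses preserve satisfiability by Lemma 2(b). A stuck trail in the last round is a uniform model on the sample, which extends by Lemma 2(a). Lemma 1 applies to the last round as well. An infinite run would therefore never enter that round, and would apply Grow for every $n$. This is impossible if a fitting system exists. By Theorem A it is also impossible if $N$ is unsatisfiable. ∎

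## 4. Wild languages are undecidable

In Sections 4 and 5, $\Gamma$ is finite. A relation is *existential* if an existential formula with parameters defines it in $(M;<,\Gamma)$. By passing to disjunctive normal form, we can use existential relations in the bodies of Horn clauses of $\mathrm{BS}(\Gamma)$.

An *arc* is a definable strictly monotone bijection $f:I\to J$ between open intervals, possibly unbounded. Arcs are continuous. An arc is *testable* if both
$$x\in I\wedge y<f(x)\qquad\text{and}\qquad x\in I\wedge y>f(x)$$
are existential. We do not require $y=f(x)$ to be existential.

Identities are testable, and so are restrictions, inverses and nonempty composites of testable arcs. For example, if $g$ is increasing and $g(f(x))$ is defined, then $z<g(f(x))$ holds exactly when $y<f(x)$ and $z<g(y)$ for some $y\in\operatorname{dom}g$. The other cases are symmetric.

A finite set $F$ of arcs defines an undirected graph on $M$, with an edge between $x$ and $f(x)$ for $f\in F$. Its components are the *orbits*. Call $\Gamma$ *wild* if, for some finite set of testable arcs, there is no finite bound on the size of orbits.

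**Proposition 4.** If $\Gamma$ is wild, satisfiability is $\Pi^0_1$-hard for Horn sets in $\mathrm{BS}(\Gamma)$ with predicates of arity at most 6.

*Proof.* Let $F$ witness wildness and be closed under inverses. We represent numbers by graph distances. We compare them by the stage comparison method [17], carried out on small intervals in place of points.

For a bounded open interval $Z$, let $\rho(x)\in\mathbb N\cup\{\infty\}$ be the graph distance from $x$ to $Z$. Then $\rho(x)\le\rho(f(x))+1$. For $y\notin Z$,
$$\rho(y)=1+\min\{\rho(g(y)):g\in F,\ y\in\operatorname{dom}g\},\tag{1}$$
where $\min\emptyset=\infty$.

Every predicate below has the two endpoints of $Z$ as hidden arguments. The letters $I,I',J,J_g$ stand for pairs of variables, the endpoints of nonempty closed intervals. Write $I\to_f I'$ if $I\subset\operatorname{dom}f$ and $f(I)$ lies in the interior of $I'$. This is existential, since it suffices to test the endpoints of $I$.

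Introduce predicates $\mathrm{Le}_e$ for $e\in\{-1,0,1\}$, with these Horn clauses.

- **(H1)** $I\subset Z$ implies $\mathrm{Le}_0(I,J)$.
- **(H2)** For each $f\in F$ and $e\in\{0,1\}$: $I\to_f I'$ and $\mathrm{Le}_e(I',J)$ imply $\mathrm{Le}_{e-1}(I,J)$.
- **(H3)** For each $G\subseteq F$, the following conjunction implies $\mathrm{Le}_1(I,J)$:
$$J\cap Z=\emptyset\ \wedge\bigwedge_{g\in F\setminus G}J\cap\operatorname{dom}g=\emptyset\ \wedge\bigwedge_{g\in G}\bigl(J\to_gJ_g\wedge\mathrm{Le}_0(I,J_g)\bigr).$$

By (1) and the inequality before it, the clauses hold in the *intended interpretation*
$$\mathrm{Le}_e(I,J)\iff\rho(x)+e\le\rho(y)\text{ for all }x\in I,\ y\in J.$$
Let $\mathrm{Succ}(x,y)$ abbreviate $\mathrm{Le}_1([x,x],[y,y])\wedge\mathrm{Le}_{-1}([y,y],[x,x])$. In the intended interpretation it means $\rho(y)=\rho(x)+1$.

*Claim.* For every $n$ there are $Z$ and points $x_0\in Z,x_1,\dots,x_n$ such that each $\mathrm{Succ}(x_i,x_{i+1})$ is derivable from (H1)–(H3).

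A ball of radius $n$ in the graph has at most $\beta=(|F|+1)^n$ points. By wildness, some $\beta+1$ composites of arcs in $F$ are defined and pairwise different at some point. By continuity the same holds on an open interval. Choose $a$ in this interval at graph distance more than $2n$ from every endpoint of a domain. This excludes only finitely many points.

Write $|x|$ for the graph distance from $a$. The orbit of $a$ has more than $\beta$ points, so there are $x_i$ with $|x_i|=i$ for $0\le i\le n$. Choose $Z\ni a$ whose closure contains no other point $x$ with $|x|\le2n$.

Say that $\mathrm{Le}_e$ holds *near* $(x,y)$ if $\mathrm{Le}_e(I,J)$ is derivable for all $I$ and $J$ inside suitable neighbourhoods of $x$ and $y$. We show by induction on $m=|x|\le n$:

(i) $\mathrm{Le}_0$ holds near $(x,y)$ if $m\le|y|\le2n+1-m$.

(ii) $\mathrm{Le}_1$ holds near $(x,y)$ if $m+1\le|y|\le2n-m$.

For $m=0$, (i) follows from (H1).

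To obtain (ii) from (i), note that $y$ lies outside the closure of $Z$ and is not an endpoint of a domain. Let $G$ consist of the arcs defined at $y$. Statement (i) applies to each $(x,g(y))$ with $g\in G$. Choose small intervals $J_g$ with $g(y)$ in their interiors. By continuity, (H3) then applies to all $I,J$ close enough to $x,y$.

For (i) with $m>0$, choose $f$ with $|f(x)|=m-1$. Statement (ii) applies to $(f(x),y)$. Now use (H2) and continuity. This completes the induction.

For $i<n$, (ii) gives $\mathrm{Le}_1$ near $(x_i,x_{i+1})$. Choose $f$ with $|f(x_{i+1})|=i$. Then (i) and (H2) give $\mathrm{Le}_{-1}$ near $(x_{i+1},x_i)$. The claim follows.

Given a two-counter machine, introduce a predicate $P_q(x,y)$ for each state $q$. Add the clauses
$$x,y\in Z\to P_{\rm start}(x,y),\qquad P_{\rm halt}(x,y)\to\bot.$$
For an increment of the first counter, add
$$P_q(x,y)\wedge\mathrm{Succ}(x,x')\to P_{q'}(x',y).$$
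For a zero test with decrement, add
$$P_q(x,y)\wedge x\in Z\to P_{q'}(x,y),\qquad P_q(x,y)\wedge\mathrm{Succ}(x',x)\to P_{q''}(x',y).$$
Treat the second counter in the same way.

If the machine halts from empty counters, using values at most $n$, the claim yields a derivation of $\bot$. If it does not halt, extend the intended interpretation by letting $P_q(x,y)$ mean that $(q,\rho(x),\rho(y))$ is a reachable configuration. This is a model. Non-halting is $\Pi^0_1$-complete [18]. ∎

## 5. Languages that are not wild are tame

We recover the boundaries of the relations in $\Gamma$ from finite tests, and then cover those boundaries by testable arcs.

### Visible sets

A *box* is a product of nonempty bounded open intervals. A definable $X\subseteq M^d$ is *visible* if "the box $Q$ meets $X$" is an existential relation in the endpoints of $Q$.

A *wall* is a set $\{x_i=c\}$ or $\{x_i\in I,\ x_j=f(x_i)\}$, where $i\ne j$ and $f$ is a testable arc with domain $I$. A *chamber* is a finite intersection of sets of these two forms with $=$ replaced by $<$ or $>$. Chambers are open and existential. By monotonicity, a chamber contains the closure of a box exactly when it contains its corners.

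**Lemma 5.**

(a) Finite unions and coordinate projections of visible sets are visible.

(b) The intersection of a visible set with a chamber is visible.

(c) Let $X$ be visible, and let $\theta$ be a conjunction of strict inequalities between variables and constants. Then $\exists\bar p^1,\dots,\bar p^m\in X\ \theta(\bar p^1,\dots,\bar p^m,\bar z)$ is existential.

*Proof.* Part (a) is immediate. In (b), a box meets the intersection exactly when some subbox meets $X$ and has its corners in the chamber. In (c), $\theta$ is an open condition. So the formula holds exactly when there are $m$ boxes, each meeting $X$, on whose product $\theta$ holds throughout. This last requirement is an order condition on $\bar z$ and the endpoints. ∎

**Lemma 6.** Let $Y\subseteq M^d$ be thin, with $d\ge1$. If $K$ disjoint bounded open intervals are chosen on each axis, then $Y$ meets at most $cK^{d-1}$ of the resulting $K^d$ boxes. The constant $c$ can be chosen uniformly for the thin members of a definable family.

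*Proof.* For $d=1$ this is uniform finiteness. For $d>1$, all but finitely many fibres $Y_z$ over the last coordinate are thin. In each interval $Z_t$ on the last axis choose $z_t$ with a thin fibre.

For a box $Q$ on the other axes, the set $\{z:Y_z\cap Q\ne\emptyset\}$ has a uniformly bounded number of boundary points. If $Y$ meets $Q\times Z_t$, then either $Y_{z_t}$ meets $Q$, or $Z_t$ contains one of these boundary points. By induction, the first case occurs $K\cdot O(K^{d-2})$ times. The second occurs $O(K^{d-1})$ times. ∎

**Lemma 7.** If $\Gamma$ is not wild, every thin visible $X\subseteq M^d$ is covered by finitely many walls.

*Proof.* We use induction on $d$. For $d=1$ the set is finite. Let $d\ge2$. For $i<j$, let $E_{ij}$ be the set of $(a,b)$ such that $\{\bar x\in X:x_i=a,\ x_j=b\}$ has dimension $d-2$. By the fibre formula, $E_{ij}$ is thin. Put
$$X_{ij}=\{\bar x\in X:(x_i,x_j)\in E_{ij}\},\qquad Y=X\setminus\bigcup_{i<j}X_{ij}.$$

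*Step 1: $\dim Y\le d-2$.* Suppose not. Decompose $X$ into cells compatibly with $Y$. A $(d-1)$-dimensional cell in $Y$ has a point outside the closures of the other cells. So, after permuting coordinates, there is a box $Q\times J$ in which $X$ is exactly the graph of a continuous function $G:Q\to J$, and this graph lies in $Y$.

Shrink $Q$ so that, in each variable, $G$ is strictly increasing throughout $Q$, strictly decreasing throughout $Q$, or constant. This is possible because the points at which one of these behaviours holds locally along a given axis cover all but a thin set.

If $G$ depended on at most one variable $x_i$, its graph would lie in $X_{id}$. So it depends on at least two.

For $\bar x\in Q$, the inequality $y<G(\bar x)$ holds exactly when there is $(\bar p,q)\in X\cap(Q\times J)$ with $y<q$, with $p_i<x_i$ for the increasing variables, and with $p_i>x_i$ for the decreasing ones. One direction is monotonicity and the other is continuity. By Lemma 5(c), $y<G(\bar x)$ is existential. Symmetrically, so is $y>G(\bar x)$.

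Fix all but two strictly monotone variables at constants, and write the resulting function as $G(x,y)$. Choose $(a,b)$ in its domain, and put $c=G(a,b)$, $f=G(\cdot,b)$ and $g=G(a,\cdot)$. Both $f$ and $g$ are testable. We use a normalization familiar from the construction of local groups (cf. [19]):
$$H(s,t)=G(f^{-1}(s),g^{-1}(t)).$$
This function is strictly increasing in both variables, and $H(s,c)=s$. On an open interval around $c$, the map $h(t)=H(t,t)$ is therefore an increasing arc with $h(c)=c$ and $h(t)>t$ for $t>c$. It is testable, by the equivalence
$$z<h(t)\iff\exists x,y\ \bigl(f(x)<t\wedge g(y)<t\wedge z<G(x,y)\bigr)$$
and its counterpart with all inequalities reversed. For $t>c$ in its domain, $c<h^{-1}(t)<t$. So $h$ has an infinite orbit, contradicting the hypothesis.

*Step 2: each $E_{ij}$ is covered by finitely many walls.* Consider $E=E_{12}$. Remove finitely many vertical lines. Over each remaining open interval $I$, we may then assume that $E$ consists of finitely many continuous graphs, strictly ordered pointwise, each constant or strictly monotone. The constant graphs lie in walls. We show that the increasing functions $f_1<\dots<f_r$ are testable. The decreasing case is symmetric.

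Put $J^+=\bigcup_l f_l(I)$. Suppose $f_l(x)=g(x')$ for one of the constant or decreasing functions $g$. Comparing $f_l$ with $g$ at $x$ and at $x'$ then contradicts their strict pointwise order. Hence $E^+=E\cap(I\times J^+)$ is exactly the union of the graphs of the $f_l$.

We claim that $E^+$ is visible. Fix a large integer $K$, and consider the following existential condition on a planar box $Q$.

> $(*)$ On each axis $i$ there are $K$ disjoint bounded open intervals $Z_i^1,\dots,Z_i^K$ such that $Z_1^s\times Z_2^s\subseteq Q\cap(I\times J^+)$ for all $s$, and $X$ meets all $K^{d-1}$ boxes
> $$Z_1^s\times Z_2^s\times Z_3^{t_3}\times\dots\times Z_d^{t_d}.$$

Suppose $Q$ meets $E^+$. Then it contains the graph of some $f_l$ over an open interval $I'$. By the definition of $E$, the set
$$\{(x,\bar z):x\in I',\ (x,f_l(x),\bar z)\in X\}$$
has dimension $d-1$, so it contains a box. Choose $K$ points in the first side of that box. Take small intervals around them and around their images under $f_l$, and take $K$ disjoint intervals in each other side. This gives $(*)$.

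Suppose instead that $(*)$ holds and $Q$ misses $E^+$. Then each of the $K^{d-1}$ boxes meets $Y$ or some $X_{ij}$ with $\{i,j\}\ne\{1,2\}$. Each of these sets has a thin image after deleting coordinate 1 or coordinate 2. For $Y$ this is Step 1; for $X_{ij}$, delete one that is not in $\{i,j\}$. Either deletion maps our boxes bijectively onto a full grid in $M^{d-1}$. By Lemma 6, the sets together meet only $O(K^{d-2})$ of the boxes, with a constant independent of $Q$. For large $K$ this is a contradiction. So $E^+$ is visible.

For $x\in I$, we now have $y<f_l(x)$ exactly when there are points $(p_l,q_l),\dots,(p_r,q_r)\in E^+$ with
$$x>p_l>\dots>p_r,\qquad y<q_l<\dots<q_r.$$
If $y<f_l(x)$, such points exist on $f_l,\dots,f_r$ by continuity. Conversely, moving left and up strictly increases the index of the graph. So the first point lies on some $f_m$ with $m\le l$, and $y<f_m(p_l)<f_l(x)$.

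Similarly, $y>f_l(x)$ is witnessed by $l$ points moving right and down. By Lemma 5(c), $f_l$ is testable.

*Step 3.* By Step 2, finitely many walls cover all the $X_{ij}$. Add the walls $\{x_i=c\}$ for all $i$ and all finite endpoints $c$ of the domains involved. The complement of these walls is a finite union of chambers. By Lemma 5, the part $X'$ of $X$ in this complement is visible. Since $X'\subseteq Y$, its projection to $M^{d-1}$ is visible and thin. By induction, finitely many walls cover the projection. Their preimages are walls covering $X'$. ∎

### Constructing the regions

Call a region system *testable* if the restriction of $\varphi$ to each open piece is testable.

**Lemma 8.** Suppose $\Gamma$ is not wild. Given finitely many walls and testable region systems, there is a testable region system that refines those systems and makes each wall a union of regions.

*Proof.* Let $F$ consist of the arcs of the walls, the restrictions of the given maps $\varphi'$ to their open pieces, and all inverses. Its orbits are finite. Let $A$ be the union of the orbits of the given cut points, the constants of the walls, and the finite endpoints of domains in $F$. Then $A$ is finite and invariant. Consequently, each arc of $F$ is either nowhere defined on a given open piece, or maps it onto an open piece.

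An increasing composite mapping a piece onto itself is the identity, because its orbits are finite. So at most one decreasing composite maps a piece onto itself, and it has exactly one fixed point. Add the orbits of these fixed points to $A$. Now no composite maps an open piece decreasingly onto itself. Hence there is at most one composite map between any two open pieces.

In each class of pieces connected by composites, choose a base. Let $\varphi$ be the composite map to the base. This is a testable region system.

For $f\in F$ and $x$ in an open piece $I\subseteq\operatorname{dom}f$, we have $y=f(x)$ exactly when $y\in f(I)$ and $\varphi(y)=\varphi(x)$. So the walls are unions of regions. Likewise, the new region of a tuple determines its old pieces and the new region of its $\varphi'$-values. It therefore determines the order of those values, which proves refinement. ∎

**Proposition 9.** If $\Gamma$ is not wild, it is tame.

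*Proof.* By Lemma 8 it suffices to treat one relation $R\in\Gamma$, of arity $k$. We prove by downward induction on $d$ that there is a testable region system for which $R$ is constant on every region of dimension greater than $d$. For $d=k$, take $A=\emptyset$ and $\varphi=\mathrm{id}$. The case $d=0$ finishes the proof, since regions of dimension zero are points.

Assume the statement for some $d\ge1$, and let $W$ be a region of dimension $d$. Some coordinates may be fixed on $W$ at points of $A$. Substitute these constants into $R$ and work with the remaining coordinates. They form $d$ *blocks*, according to equality of $\varphi$-values on $W$. Let $\pi$ select one coordinate from each block. It maps $W$ homeomorphically onto an open subset of $M^d$.

Let $O$ be the set obtained from the description of $W$ by keeping the pieces and the strict inequalities between $\varphi$-values, and dropping the equalities. Three facts will be used.

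- $O$ is a chamber, because the region system is testable.
- $O$ is a union of regions, each determined by the weak orders of the $\varphi$-values within the blocks. All of them except $W$ have dimension greater than $d$.
- If a box $Q\subseteq O$ meets $W$, then $\pi(Q\cap W)$ is a box. Indeed, each common $\varphi$-value ranges independently over an intersection of open intervals.

Let $X$ be the boundary of $R\cap W$ relative to $W$. Then $\pi(X)$ is thin.

Let $A'$ be the set of $c$ such that, for some $i$, the set $\{\bar x\in X:x_i=c\}$ has nonempty interior relative to $X$. This set is finite. To see this, fix a cell decomposition of $X$. For such a $c$, the fibre $x_i=c$ has full dimension in some cell, and each cell has only finitely many such fibres. Let $X^\circ$ consist of the points of $X$ with no coordinate in $A'$.

We show that $X^\circ$ is visible. For a box $Q'$ and a block $T$, regard $R$ on $Q'$ as an infinite 0/1 matrix. Its rows are indexed by the coordinates in $T$, and its columns by the other coordinates. Consider this condition on a box $Q$.

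> $(\dagger)$ There is a box $Q'\subseteq Q$, with closure in $O$ and sides disjoint from $A'$, such that the matrix of some block has more than $k^k$ distinct rows.

The condition is existential: one exhibits $k^k+1$ rows and, for each pair, a column on which they differ. We claim that it holds exactly when $Q$ meets $X^\circ$.

Suppose $Q$ misses $X^\circ$. Any $Q'$ as in $(\dagger)$ then misses $X$. Since $Q'\cap W$ is empty or definably connected, $R$ is constant on it. By the induction hypothesis, $R$ is also constant on every other region in $O$. So the row of a $T$-tuple depends only on the weak order of its $\varphi$-values. There are at most $k^k$ weak orders, and $(\dagger)$ fails.

Suppose $Q$ meets $X^\circ$. Choose $Q'\subseteq Q$ around a point of $X^\circ$, with closure in $O$ and sides disjoint from $A'$. Assume that every block has only finitely many distinct rows. Then, inside the box $\pi(Q'\cap W)$, the set $\pi(R\cap Q'\cap W)$ has only finitely many distinct sections over each coordinate. The values giving any one section form a definable subset of $M$, hence a finite union of points and intervals. Cut each axis at the endpoints of these sets. Changing one coordinate at a time shows that membership is constant on each resulting open box.

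Thus $X\cap Q'$ is covered by finitely many closed sets $\{x_i=c\}$. One of them has nonempty interior in $X\cap Q'$. Its value $c$ lies both in $A'$ and in a side of $Q'$, a contradiction. So some block has infinitely many distinct rows, and $(\dagger)$ holds.

It follows that $\pi(X^\circ)$ is visible and thin. By Lemma 7, finitely many walls cover it. Their preimages under $\pi$, together with the walls $\{x_i=c\}$ for $c\in A'$, cover $X$. Each of these walls meets $W$ in dimension less than $d$.

Collect these walls for all regions $W$ of dimension $d$, and refine the system by Lemma 8. Let $W'$ be a new region of dimension at least $d$. If it lies in an old region of dimension greater than $d$, then $R$ is constant on it. Otherwise it has dimension $d$ and lies in some $W$ as above. Each wall collected for $W$ is a union of new regions and cannot contain $W'$, so it misses $W'$. Hence $W'$ misses $X$. As $W'$ is definably connected, $R$ is constant on it. This proves the statement for $d-1$. ∎

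## 6. Proof of Theorem B and consequences

**Proof of Theorem B.** Each input uses only finitely many relations. So Proposition 3 gives (5)⇒(1), and (1)⇒(2)⇒(3) is clear. If a finite subset of $\Gamma$ is not tame, it is wild by Proposition 9, and (3) fails by Proposition 4. Thus (3)⇒(5).

Lemma 2 gives (5)⇒(4). For (4)⇒(2), run $\mathrm{SCL}^+$ in parallel with an enumeration of all definable interpretations, checking each in the decidable theory of $\mathcal M$.

For (5)⇒(6), take a region system for $\Gamma_0$. Order automorphisms of the bases lift through $\varphi$ to permutations of $M$ preserving every region. The bases are countable dense orders without endpoints, so these permutations act transitively on each region. There are therefore finitely many automorphism orbits on tuples of each length. The Ryll-Nardzewski theorem gives $\omega$-categoricity.

For (6)⇒(5), a finite $\Gamma_0$ that is not tame is wild. The witnessing graph is definable in $(M;<,\Gamma_0)$ from finitely many parameters. It has bounded degree and unbounded orbits, so every finite distance occurs. This gives infinitely many inequivalent formulas in two variables over these parameters, contradicting $\omega$-categoricity. ∎

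**Corollary 10.** For finite $\Gamma$ over LRA, satisfiability in $\mathrm{BS}(\Gamma)$ is NEXPTIME-complete if $\Gamma$ is tame, and $\Pi^0_1$-complete otherwise. Given a region system for $\Gamma$, a single round with $O((m+1)v)$ instantiation constants decides an input containing $m$ rational constants.

*Proof.* Add the fibres of the input constants to a fixed region system for $\Gamma$. This gives $O(m+1)$ pieces. A sample has size $O((m+1)v)$ and can be computed in polynomial time, since $\varphi$ is a fixed piecewise affine map. Grounding $N$ and the uniformity clauses on the sample gives a propositional problem of exponential size. Hardness holds already for the Bernays–Schönfinkel class [20], with its constants replaced by distinct rationals. The other case follows from Theorem A and Propositions 4 and 9. ∎

**Corollary 11.** Over LRA, let $\Gamma$ be any set of relations $a_1x_1+\dots+a_kx_k\bowtie c$ with $k\ge2$ and all $a_i\ne0$. Then $\mathrm{BS}(\Gamma)$ is decidable if and only if there is a single $c_0$ such that every relation in $\Gamma$ is equivalent to one of the form $x\bowtie y$ or $x+y\bowtie c_0$.

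*Proof.* For sufficiency take $A=\{c_0/2\}$ and $\varphi(x)=\max(x,c_0-x)$.

For necessity, no finite subset of $\Gamma$ is wild. The hyperplane of each relation is visible. This is clear for $=$ and $\ne$. For the other comparisons, a box meets the hyperplane exactly when it meets both the relation and its complement.

If $k\ge3$, each wall meets the hyperplane in dimension at most $k-2$, contradicting Lemma 7. So the hyperplane is the graph of an affine map, which is testable by Lemma 5(c). Its orbits are finite only if it is the identity or a reflection. Two different reflections compose to a translation with infinite orbits. ∎

**Examples.** In each example all six comparisons $\bowtie$ are allowed.

1. The calculus decides *bounded octagonal constraints* "$|x|,|y|\le K$ and $\pm x\pm y\bowtie c$" with rational $K$ and $c$. These include BS(BD). For finitely many such relations, let $q$ be a common denominator and $K'$ an integer above all bounds. Take $A=\frac1{2q}\mathbb Z\cap[-K',K']$. Let $\varphi(x)$ be the distance from $x$ to $\frac1q\mathbb Z$ on bounded pieces, and $x$ on the other two.
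2. It decides the unbounded nonlinear language $\{x^2+y^2\bowtie1,\ xy\bowtie1\}$. Take $A=\{0,\pm1/\sqrt2,\pm1,\pm\sqrt2\}$, and map each open piece onto $(0,1/\sqrt2)$ using $-x$, $1/x$ and $\sqrt{1-x^2}$.
3. The union of these two decidable languages is undecidable. The arc $1-\sqrt{1-x^2}$ on $(0,1)$ is testable and has infinite orbits.
4. BS(BD) becomes undecidable with algebraic constants. For $\alpha=\sqrt2-1$, the constraints $x-y\bowtie\alpha$ and $x-y\bowtie1-\alpha$ on $[0,1]^2$ give the two arcs of an irrational rotation.

**Scope.** Theorem B concerns dense domains, and fragments that contain order, constants and negated constraints. It does not classify integer arithmetic, or fragments that restrict the polarity of constraints or the arity of predicates below six. I do not know whether tameness itself is decidable. The calculus needs only a search for a fitting region system.
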